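\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\oM}{\overline{M}}
\newcommand{\Cab}{C^{\mathrm{ab}}_{\bullet}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Abelianized chain complexes of arrangements]
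{Abelianized chain complexes, twisted boundary ranks\\
and cell structures of arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the complement of a complex hyperplane arrangement. We prove that the $\Z[H_1M]$--chain complex of the universal abelian cover of any finite type $CW$-model of $M$ is determined, up to isomorphism, by the numbers of cells. It is the direct sum of one fixed minimal complex and a trivial complex. Dimca and Papadima proved uniqueness for Morse-theoretic minimal models, and for arbitrary minimal models after extending scalars to $\K\Z$, $\K$ a field. For general spaces, we show that their second result fails over $\Z[\Z]$ and over $\K[\Z^2]$. The proof for arrangements combines the theory of unimodular rows with a lower bound for the ranks of twisted boundary maps along translated subtori.
\end{abstract}

\maketitle
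\tableofcontents

\section{Introduction}

Fix an arrangement $\A=\{H_0,\dots,H_n\}$ of complex hyperplanes in $\PP^{r-1}$. Write $M=M(\A)$ for its complement, and $\pi$ for the fundamental group of $M$. By a {\em $CW$-structure} on $M$ we mean a complex $X$ of finite type, together with a homotopy equivalence $X\to M$. Dimca--Papadima \cite{DP1} and Randell \cite{R} showed that $X$ may be chosen {\em minimal}, with exactly $b_q(M)$ cells in each dimension $q$.

The chain homotopy type of the $\Z\pi$--complex $C_\bullet(\tX)$ depends only on $M$. It is a more delicate question whether the boundary matrices themselves are determined by $M$, up to changes of bases. We settle this question for all arrangements and all commutative coefficient rings.

\subsection{Cell structures and uniqueness}

Dimca and Papadima obtained two uniqueness results in \cite{DP2}. Their Corollary 2.6 treats the minimal structures built by Morse theory from a generic flag, and holds over $\Z\pi$. Their Theorem 2.9 treats all minimal structures, on any space, but only after a change of rings $\Z\pi\to\K\Z$, with $\K$ a field. Its proof rests on elementary divisors. The linear part of the boundary maps of a minimal structure is also known to be intrinsic, by Cohen--Orlik \cite{CO} and Papadima--Suciu \cite{PS}.

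Set $R=\Z[H_1M]$ and $\Cab(X)=C_\bullet(\tX)\otimes_{\Z\pi}R$. Our main result, Theorem \ref{thm:main}, gives an isomorphism of $R$--chain complexes
\begin{equation}\label{eq:main}
\Cab(X')\;\cong\;\Cab(X)\oplus E_\bullet ,
\end{equation}
where $X$ is {\em any} minimal structure on $M(\A)$, $X'$ is {\em any} $CW$-structure, and $E_\bullet$ is a sum of complexes $R\xrightarrow{\id}R$. This is how complexes behave over a local ring, although $R$ is far from local and has dimension $n+1$.

In particular, all minimal structures on $M(\A)$ have the same abelianized chain complex. Every commutative change of rings factors through $R$, and some noncommutative ones are covered as well (Corollary \ref{cor:rings}). The Fox calculus presentation of higher homotopy groups from \cite[Corollary 2.11]{DP2} extends from $\K\Z$ to $R$ (Corollary \ref{cor:fox}).

\subsection{Arbitrary spaces}

Formula \eqref{eq:main} is not a formal consequence of minimality. Let $k$ be $\Z$ or a field. Theorem \ref{thm:sharp} shows that uniqueness over $k[\Z^m]$ fails for some space as soon as this ring is not principal. Thus, among these rings, \cite[Theorem 2.9]{DP2} cannot be extended without using the geometry of $M$.

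\subsection{Cancellation and unimodular rows}

Homotopy equivalent free complexes become isomorphic after adding trivial complexes, so we face a cancellation problem. General results of this kind, such as Warfield's \cite{W}, require stable range conditions. These are not available here: the second boundary map always has rank less than $n$.

Section \ref{sec:crit} gives a criterion suited to our case, Theorem \ref{thm:crit}. Along coordinate subtori, it relies on Quillen--Suslin type theorems \cite{Sw,DK1}. Elsewhere it relies on a theorem of Vaserstein--Suslin \cite{VS}, and needs the inequality
\begin{equation}\label{eq:range}
\rank d(\p)\ \ge\ \max\{2,\dim R/\p\}
\end{equation}
for the boundary map $d$ at the prime $\p$. The reduction to unimodular rows adapts a technique used for projective modules by Lindel \cite{Li} and Dhorajia--Keshari \cite{DK2}.

\subsection{Ranks of twisted boundary maps}

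The boundary maps of a minimal structure on $M(\A)$ do not vanish at a nontrivial local system. This is due to Liu--Yoshinaga \cite{LiY} for rank one systems on complexified real arrangements, and to Liu--Maxim--Wang \cite{LMW2} in general. For \eqref{eq:range}, we need a bound which grows with the dimension of a family of local systems.

This is the subject of Section \ref{sec:rank}. Let $\A$ be irreducible, and let $S$ be a translated subtorus of the character torus which is not supported on a pencil of hyperplanes. By Theorem \ref{thm:rank}, the top boundary map has rank at least $\min\{\dim S+1,\,n-1\}$ at a general point of $S$. Section \ref{sec:end} deduces the main result.

\subsection{The full group ring}

One would most like to know that all minimal structures on $M(\A)$ have isomorphic chain complexes over $\Z\pi$ itself. We prove this when $\pi$ is abelian. In general, we prove it modulo every power of the kernel of $\Z\pi\to R$. We have neither a proof nor a counterexample for the full statement.

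\section{Uniqueness of abelianized chain complexes}\label{sec:main}

\subsection{The main result}

The ring $R=\Z[H_1M]$ is a Laurent polynomial ring in $n$ variables. Let $I$ be its augmentation ideal. Call an $R$--complex {\em trivial} if it is a direct sum of shifts of $R\xrightarrow{\id}R$.

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be $CW$-structures on the complement of a complex hyperplane arrangement.
\begin{enumerate}
\item If $X$ and $X'$ have the same number of cells in each dimension, then every $R$--chain homotopy equivalence $\Cab(X')\to\Cab(X)$ is chain homotopic to an isomorphism.
\item If $X$ is minimal, then $\Cab(X')\cong\Cab(X)\oplus E_\bullet$, with $E_\bullet$ trivial.
\end{enumerate}
\end{theorem}

We first record two consequences.

\begin{corollary}\label{cor:rings}
Let $\mathfrak c$ be the kernel of $\Z\pi\to R$. Let $\Z\pi\to\Lambda$ be a ring map which sends $\mathfrak c$ into the Jacobson radical of $\Lambda$. If $X$ and $X'$ have the same numbers of cells, then
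\[
C_\bullet(\tX')\otimes_{\Z\pi}\Lambda\cong C_\bullet(\tX)\otimes_{\Z\pi}\Lambda .
\]
This applies to all commutative $\Lambda$, and to $\Lambda=\Z\pi/\mathfrak c^j$.
\end{corollary}

\begin{proof}
Take a $\Z\pi$--chain equivalence, and alter it by a lift of the homotopy from Theorem \ref{thm:main}(1). Its components become invertible modulo $\mathfrak c$, hence over $\Lambda$.
\end{proof}

\begin{corollary}\label{cor:fox}
Let $\A$ be essential, with hypersolvable cone and $p=p(M)=r-1$, as in \cite[Corollary 2.11]{DP2}. Let $\partial^{\mathrm{Fox}}_\bullet$ be the boundary maps of the Cohen--Suciu minimal structure \cite{CS} on $K(\pi,1)$. Then
\[
\pi_p(M)\otimes_{\Z\pi}R\cong\coker\{\partial^{\mathrm{Fox}}_{p+2}\otimes_{\Z\pi}R\}.
\]
\end{corollary}

\begin{proof}
By \cite[\S 2.8]{DP2}, $\pi_p(M)$ is the cokernel of $\partial_{p+2}$, for a minimal structure on an arrangement complement which is a $K(\pi,1)$. Apply Theorem \ref{thm:main} to that complement.
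\end{proof}

\subsection{Rigid modules}

All modules will be finitely generated. We often use the fact that projective $R$--modules are free (Quillen--Suslin; see \cite{Sw} for Laurent polynomials).

\begin{definition}
Epimorphisms $u,u':R^b\to D$ are {\em equivalent}, written $u\sim u'$, if $u=u'g$ for some $g\in GL_b(R)$. The module $D$ is {\em rigid} if any two epimorphisms $R^b\to D$ are equivalent, for every $b$.
\end{definition}

For instance, free modules are rigid.

\begin{lemma}\label{lem:dual}
Let $d:R^m\to R^b$ have entries in $I$, and let $d^*$ be its transpose. If $\coker d$ is rigid, then so are $\coker d^*$ and $\coker d\oplus R^k$, for all $k$.
\end{lemma}

\begin{proof}
The module $\coker d^*$ needs at least $m$ generators. Replacing $d$ by $d\oplus\id$ changes neither cokernel. After such a replacement, we only have to compare an epimorphism $R^m\to\coker d^*$ with the canonical one.

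Lift it to a matrix $f_1^*$. Then $(f_1,d):R^m\to R^m\oplus R^b$ is split injective, with free cokernel of rank $b$. Write the projection onto this cokernel as $(d',-f_0)$. The pair $f=(f_1,f_0)$ is then a homotopy equivalence between the two-term complexes $d$ and $d'$. Let $g=(g_1,g_0)$ be a homotopy inverse. Since $g_0$ induces an epimorphism onto $\coker d$, rigidity lets us make $g_0$ invertible by a homotopy. Then $g_1$ is invertible too, by the five lemma. As $f\simeq g^{-1}$, some $f_1+hd$ is invertible. Its transpose lifts the given epimorphism, as required.

Finally, adding zero rows to $d$ does not change $\coker d^*$. Transposing back gives the rigidity of $\coker d\oplus R^k$.
\end{proof}

The main result follows from the next one, which is proved in Section \ref{sec:end}.

\begin{theorem}\label{thm:rigid}
Let $\A$ be an essential arrangement in $\PP^q$, $q\ge1$. Let $d$ be the top boundary map of $\Cab(X)$, where $X$ is a minimal structure on $M(\A)$. Then $\coker d$ is rigid.
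\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\A$ is essential. Take a Morse-theoretic minimal structure $X_0$, and set $C_\bullet=\Cab(X_0)$. Each skeleton of $X_0$ is a minimal structure on a generic linear section of $M$ \cite[\S 2.1]{DP2}. In positive dimensions, these sections have the same first homology as $M$. By Theorem \ref{thm:rigid}, all boundary maps of $C_\bullet$ have rigid cokernels. By Lemma \ref{lem:dual}, the same is true for $C''_\bullet=C_\bullet\oplus E_\bullet$, whenever $E_\bullet$ is trivial.

Let $k_q$ be the rank of the ordinary $q$-th cellular boundary of $X'$. Then $X'$ has $b_q(M)+k_q+k_{q+1}$ cells of dimension $q$. Choose $E_\bullet$ with $k_q$ summands in degrees $q,q-1$. Now $C''_\bullet$ has the same ranks as $C'_\bullet=\Cab(X')$, and depends only on these ranks. Both assertions follow if we show that every equivalence $f:C'_\bullet\to C''_\bullet$ is homotopic to an isomorphism.

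Suppose $f_i$ is invertible for $i<q$. Then $f$ induces a quasi-isomorphism of the quotient complexes in degrees $\ge q$. Hence $f_q$ induces an epimorphism $C'_q\to\coker d''_{q+1}$. By rigidity, $f_q+d''_{q+1}h$ is invertible for some $h:C'_q\to C''_{q+1}$. This homotopy changes only $f_q$ and $f_{q+1}$, so we may proceed by induction.
\end{proof}

\subsection{Minimal structures on other spaces}

The obstruction used below is a determinant invariant of a familiar kind; compare \cite{LM}.

\begin{theorem}\label{thm:sharp}
Assume that $k=\Z$ and $m\ge1$, or that $k$ is a field and $m\ge2$. There are homotopy equivalent finite minimal complexes, with fundamental group $\Z^m$, whose $k[\Z^m]$--chain complexes are not isomorphic.
\end{theorem}

\begin{proof}
In $\Z[t_1^{\pm1},\dots,t_m^{\pm1}]$, put $t=t_1$, $x=t-1$ and $a=t^4-t^3+t^2-t+1$. Put $b=2$ if $m=1$, and $b=t_2-1$ otherwise. Build $X$ and $X'$ from $(S^1)^m\vee S^{m+1}$ by attaching two $(m+2)$--cells, with boundary matrices
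\[
d=(xa,\ xb),\qquad d'=(xa,\ x^2b).
\]
Both complexes are minimal. Since $a\equiv1 \bmod x$, we can solve $vx-ha=1$ with $v\equiv 1\bmod x$. Then
\[
v\,d'=d\begin{pmatrix}v&hb\\0&1\end{pmatrix}.
\]
By the Hurewicz theorem, this chain map is realized by a map $X'\to X$ extending the identity of the torus. It sends the generator $(xb,-a)$ of $\ker d'$ to the generator $(b,-a)$ of $\ker d$. Both $d$ and $d'$ have image $(xa,xb)$, and $v$ is a unit modulo $xa$. So the map is a homotopy equivalence.

An isomorphism over $k[\Z^m]$ would give an invertible matrix $P$ taking $(b,-a)$ to $(xb,-a)$. As $a$ and $b$ are coprime, $P\equiv\operatorname{diag}(x,1)$ modulo $(a,b)$. Take determinants, set $t_i=1$ for $i>1$, and reduce modulo $2$ if $k=\Z$. Over a field, we get $ct^j\equiv t-1\bmod a$ for a scalar $c$. This is impossible, since $t^5\equiv-1$ and $t^4\equiv t^3-t^2+t-1$.
\end{proof}

\section{A rigidity criterion}\label{sec:crit}

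\subsection{Unimodular rows}

Choose a basis of $H_1M$, and write $R=\Z[z_1^{\pm1},\dots,z_n^{\pm1}]$. For $J\subset\{1,\dots,n\}$, set
\[
\p_J=(z_i-1: i\notin J),\qquad \sigma_J=\prod_{i\in J}(z_i-1),\qquad A_J=\Z[z_i^{\pm1}:i\in J].
\]
The subring $A_J$ maps isomorphically onto $R/\p_J$. The sets $V(\p_J)\setminus V(\sigma_J)$ partition $T=\Spec R$; we call them {\em coordinate strata}. We need three facts.
\begin{enumerate}
\item[(K1)] Projective $A_J[\sigma_J^{-1}]$--modules are free. Indeed, this ring is a localization of a polynomial ring over $\Z$. So its projective modules are stably free, and those of rank one are free. Those of rank $\ge2$ are cancellative, by the theorem of \cite{DK1} for rings $\Z[z_i,1/f_i(z_i)]$.
\item[(K2)] If $A$ is a finitely generated commutative ring and $m>\max\{2,\dim A\}$, then the elementary group $E_m(A)$ is transitive on unimodular rows of length $m$. This is Bass's theorem for $m\ge\dim A+2$; see \cite[\S\S 17--18]{VS} for $m=\dim A+1$.
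\item[(K3)] A matrix of determinant one, congruent to the identity modulo a nilpotent ideal, is a product of elementary matrices (Gaussian elimination).
\end{enumerate}

\begin{lemma}\label{lem:row}
Let $\p\subset R$ be prime, $\sigma\notin\p$, and $m\ge2$. Assume that
\[
\text{\rm(a)}\quad m>\max\{2,\dim R/\p\},\qquad\text{or}\qquad\text{\rm(b)}\quad(\p,\sigma)=(\p_J,\sigma_J).
\]
Let $c,j\ge1$. Let $v\in R^m$ be a row which is unimodular modulo $\p$, with $v\equiv e_1\bmod\sigma^c$. Then $vg\equiv e_1\bmod\p^j$, for some $g\in SL_m(R)$ with $g\equiv1\bmod\sigma^c$.
\end{lemma}

\begin{proof}
Start with $j=1$. In case (a), consider the ring of pairs of elements of $R/\p$ which are congruent modulo $\sigma^c$. It is finite over $R/\p$, and $(e_1,v)$ is a unimodular row over it. Apply (K2), and lift the elementary factors to congruent pairs over $R$. We obtain $g_1,g_2\in SL_m(R)$, congruent modulo $\sigma^c$, with $e_1g_1\equiv e_1\equiv vg_2\bmod\p$. Take $g=g_2g_1^{-1}$.

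In case (b), the image of $v$ in $A_J^m$ is the first row of some $G\in SL_m(A_J)$. For each $i\in J$ in turn, replace $G$ by $(G|_{z_i=1})^{-1}G$. This keeps the first row, and finally achieves $G\equiv1\bmod\sigma$. Modulo $\sigma^c$, the first row of $G$ is $e_1$, and (K3) applies to its lower right block. So there is $G'\in SL_m(A_J)$, with first row $e_1$, such that $G'\equiv G\bmod\sigma^c$. Take $g=G^{-1}G'$.

For general $j$, we may now assume that $v-e_1$ has entries in $\p\cap\sigma^cR$. Write $v_1=1+y$, and let $y'$ be an inverse of $1+y$ modulo $\p^j$. Clear the other entries modulo $\p^j$, using the multipliers $y'v_i\in\sigma^cR$. Then apply $e_{12}(1)e_{21}(-yy')e_{12}(-1-y)$, which is the identity modulo $y$.
\end{proof}

\subsection{Passing across one stratum}

We view a map $R^b\to D$ as a row of elements of $D$. Equivalence {\em modulo} a submodule means equivalence of the induced maps to the quotient.

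\begin{lemma}\label{lem:step}
Let $u,u':R^b\to D$ be epimorphisms, $B\subset D$ a submodule, $\p$ a prime, and $\sigma\notin\p$. Assume that:
\begin{enumerate}
\item $\p^jB_\sigma=0$ for some $j\ge1$;
\item $uP=(x_1,\dots,x_h,0,\dots,0)$ for some $P\in GL_b(R_\sigma)$, where $x_1,\dots,x_h$ give a basis of $D_\sigma/\p D_\sigma$, and $x_{k+1},\dots,x_h$ generate $B_\sigma$;
\item Lemma \ref{lem:row} applies to $(\p,\sigma,m)$, for all $m>b-h$.
\end{enumerate}
If $u\sim u'$ modulo $\sigma^cB$ for every $c$, then $u\sim u'$.
\end{lemma}

\begin{proof}
Choose $c_1$ such that $\sigma^{c_1}D$ has no $\sigma$--torsion. Choose $c_2\ge1$ so that $PgP^{-1}$ has entries in $R$ and is $\equiv1\bmod\sigma^{c_1}$, whenever $g\equiv1\bmod\sigma^{c_2}$. We may assume that $u'-u$ takes values in $\sigma^cB$, with $c\ge c_1$ as large as we please. Then
\[
u'P=(x_1,\dots,x_h)\,U,
\]
where $U$ is an $h\times b$ matrix over $R$, congruent to $(1_h\ 0)$ modulo $\sigma^{c_2}$, with first $k$ rows $e_1,\dots,e_k$. The matrix $U$ is right invertible over $(R/\p)_\sigma$ and modulo $\sigma$, hence over $R/\p$.

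For $i=k+1,\dots,h$ in turn, apply Lemma \ref{lem:row} to the last $b-i+1$ entries of row $i$. Then use column $i$ to clear the first $i-1$ entries of that row, modulo $\p^j$. These column operations are $\equiv1\bmod\sigma^{c_2}$, and they fix $e_1,\dots,e_{i-1}$. Their product $g$ satisfies $Ug\equiv(1_h\ 0)\bmod\p^j$, with equality in the first $k$ rows. By (1), $u'Pg=uP$.

Set $g'=PgP^{-1}\in SL_b(R)$. The map $u'g'-u$ takes values in $\sigma^{c_1}D$, and vanishes after inverting $\sigma$. Hence it is zero.
\end{proof}

Write $d(\p)$ and $D(\p)$ for the reductions of a matrix and of a module to the residue field of $\p$. We call $\dim D(\p)$ the fiber dimension of $D$.

\begin{theorem}\label{thm:crit}
Let $d$ be a matrix whose entries generate $I$. Let $B$ be a submodule of $D=\coker d$, and let $T_0=V(\p_{J_0})$. Assume that:
\begin{enumerate}
\item $d$ has constant rank on each coordinate stratum in $T_0$;
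\item $D/B$ has constant fiber dimension on $T\setminus T_0$;
\item inequality \eqref{eq:range} holds for all $\p\in\Supp B\setminus T_0$.
\end{enumerate}
Then $D$ is rigid.
\end{theorem}

\begin{proof}
Let $u,u':R^b\to D$ be onto. The group $D/ID$ is free, of rank equal to the number of rows of $d$. So $b$ is at least this number, and
\begin{equation}\label{eq:corank}
b-\dim D(\p)\ge\rank d(\p).
\end{equation}
The right-hand side is positive outside $V(I)$.

{\em Step 1: $u\sim u'$ modulo $I^jD$, for all $j$.} Using $GL_b(\Z)$, we may assume that $u'=uA$, with $A\equiv1\bmod I$. The coordinates of the vectors in $\ker u$ generate the $(b-1)$-st Fitting ideal of $D$, which is $I$ or $R$. In either case, each element of $I^i$, $i\ge1$, is the trace of a matrix $\Theta$ with entries in $I^i$ and $u\Theta=0$. Moreover,
\[
\det(A+\Theta)\equiv\det A+\operatorname{tr}\Theta \pmod{I^{i+1}}.
\]
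We may thus arrange that $\det A\equiv1\bmod I^j$. By (K3), $A$ is then congruent modulo $I^j$ to an element of $SL_b(R)$.

{\em Step 2: $u\sim u'$ in every quotient $D'$ of $D$ whose fiber dimension is constant on each coordinate stratum.} Induct on the number of strata in $\Supp D'$. If $\Supp D'\subset V(I)$, use Step 1. Otherwise take a maximal $J$ whose stratum lies in $\Supp D'$, and set $(\p,\sigma)=(\p_J,\sigma_J)$. A power of $\p$ kills $D'_\sigma$.

The module $D'_\sigma/\p D'_\sigma$ is projective over the domain $A_J[\sigma^{-1}]$. By (K1), it is free, and so is the kernel of the map onto it induced by $u$. After a change of basis over $A_J[\sigma^{-1}]$, the first $h$ entries of $u$ therefore give a basis of it. These entries generate $D'_\sigma$, so we may clear the others over $R_\sigma$. We have $h<b$, by \eqref{eq:corank}. The induction hypothesis holds for all $D'/\sigma^cD'$, and Lemma \ref{lem:step} applies to the pair $D'\subset D'$.

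{\em Step 3.} Suppose $u\not\sim u'$. Choose $B'\subset B$ maximal such that $u\not\sim u'$ modulo $B'$. By (1) and (2), Step 2 applies to $D/\p_{J_0}^jB$ for all $j\ge1$. Hence $\Supp(B/B')$ has a minimal prime $\p\notin T_0$. By (2),
\[
(D/B')_\p\cong R_\p^k\oplus(B/B')_\p .
\]
Choose minimal generators $x_1,\dots,x_h$ adapted to this splitting. In a suitable basis of $R_\p^b$, we have $u=(x_1,\dots,x_h,0,\dots,0)$. So conditions (1) and (2) of Lemma \ref{lem:step} hold for $B/B'\subset D/B'$ and some $\sigma\notin\p$. Its condition (3) follows from \eqref{eq:range} and \eqref{eq:corank}. Each $B'+\sigma^cB$ strictly contains $B'$, so $u\sim u'$ modulo it. Lemma \ref{lem:step} now contradicts the choice of $B'$.
\end{proof}

\section{Ranks of twisted boundary maps}\label{sec:rank}

\subsection{Matroids and characters}

From now on, $\A$ is essential, of rank $r=q+1$, with $N=n+1$ hyperplanes defined by forms $\alpha_H$. We use matroid language \cite{OT,Ox}. Thus the hyperplanes are {\em points}, flats are subsets of $\A$, a {\em line} is a flat of rank two, and {\em connected} means irreducible. For a flat $Z$, let $\A_Z$ be the essentialized localization and $\A^Z$ the restriction. The points of $\A^H$ are the lines through $H$. Set
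\[
\mu(\A)=b_q(M),\qquad\beta(\A)=(-1)^q\chi(M),\qquad\gamma(\A)=\mu(\A)-\beta(\A),
\]
with $\mu=1$ in rank zero. We recall some standard facts.
\begin{enumerate}
\item[(M1)] One has $\mu\ge1$. Deleting a coloop preserves $\mu$, while $\mu(\A)=\mu(\A\setminus H)+\mu(\A^H)$ for other points. Consequently, if $L$ is a line and $H\notin L$, then $\mu(\A^H)\ge|L|-1$. Equality forces all points of $\A^H$ outside the image of $L$ to be coloops.
\item[(M2)] One has $\beta\ge0$, and $\beta>0$ exactly for connected $\A$. If $\A$ is connected, so is $\A\setminus H$ or $\A^H$. If $\A$ is connected, then a line through $H$ which is a coloop of $\A^H$ has at least three points, since $\A$ has no coloop.
\item[(M3)] Write the Tutte polynomial at $(x,0)$ as $\sum_ih_ix^{r-i}$, so that $\gamma=h_0+\dots+h_{r-2}$ and $h_0=1$. For connected $\A$, Brylawski proved that $h_i\ge N-r$ when $1\le i\le r-2$; see \cite[\S5]{Sz}. Hence, for connected $\A$ of rank $r\ge2$,
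\[
\gamma(\A)\ge N-2+(r-3)(N-r-1),\qquad \mu(\A)\ge N-1 .
\]
\end{enumerate}

Let $\K$ be an algebraically closed field. A point $t\in T(\K)$ is a collection $(t_H)\in(\K^*)^N$ with product $1$. It defines a rank one local system $\LL_t$ on $M$. Its {\em support} is $\{H:t_H\ne1\}$. Put $t_Z=\prod_{H\in Z}t_H$, and
\[
\rho(\A,t)=\mu(\A)-\dim H^q(M;\LL_t).
\]
This is the rank at $t$ of the top boundary map of any minimal structure. For a line $L$, let $T_L$ be the subtorus of characters supported in $L$; it has dimension $|L|-1$. If $t_H=1$, then $\LL_t$ extends across $H$. Its restriction to $M(\A^H)$ is the character $t^H$ with coordinates $t_L$, $L\ni H$.

\begin{lemma}\label{lem:easy}
Let $\A$ be connected, of rank $r\ge3$.
\begin{enumerate}
\item If $t_H=1$, then $\rho(\A,t)\ge\rho(\A\setminus H,t)+\rho(\A^H,t^H)$.
\item On $T_L\setminus\{1\}$, the function $\rho$ is constant, independent of $\K$, and at least $N-|L|$.
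\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (M1) and the twisted Gysin sequence $H^q(M(\A\setminus H))\to H^q(M)\to H^{q-1}(M(\A^H))$.

Part (2). The complement of the hyperplanes from $L$ is $U=C\times\C^{q-1}$, where $C$ is $\PP^1$ minus $|L|$ points. The system $\LL_t$ comes from $C$. For $j:M\hookrightarrow U$, Brieskorn's lemma shows that $R^ij_*\K$ is a sum of constant sheaves of ranks $\mu(\A_Z)$, on the traces in $U$ of the rank $i$ flats $Z$. A nonempty trace is either an affine space in a fiber of $U\to C$, or an affine bundle over $C$. So the Leray spectral sequence has two columns.

In total degree $q$, only the one-dimensional traces which dominate $C$ contribute a term depending on $t$, namely $H^1(C;\LL_t)^{\mu(\A_Z)}$. The dimension of $H^1(C;\LL_t)$ drops by exactly one when $t\ne1$. Hence $\rho$ is the sum of these $\mu(\A_Z)$. This sum is $\mu(\A')$, where $\A'$ is the arrangement cut on a general member $\{\lambda=0\}$ of the pencil $L$.

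The arrangement $\A'$ has $N-|L|+1$ points. By (M3), it remains to see that it is connected. A splitting of $\A'$ would divide the forms $\alpha_H$ into two sets, the first containing $L$, whose spans satisfy $V_1\cap V_2\subset\C\lambda$. Since $\A$ is connected, $\lambda\in V_2$. By genericity, $V_2$ then contains the whole pencil, which is absurd.
\end{proof}

\subsection{A bound from the flats at infinity}

The next result is a quantitative form, in top degree, of the nonresonance theorem of Cohen--Dimca--Orlik \cite{CDO}. For real arrangements, compare the pairing of chambers used by Bailet--Yoshinaga \cite{BY}.

\begin{lemma}\label{lem:flats}
Assume $r\ge2$. For all $H\in\A$ and $t\in T(\K)$,
\[
\sum_{Z\ni H,\ t_Z\ne1}\beta(\A_Z)\mu(\A^Z)\ \le\ \rho(\A,t)\ \le\ \sum_{Z\ni H,\ Z\ne\A}\beta(\A_Z)\mu(\A^Z)=\gamma(\A),
\]
where $Z$ runs over flats. In particular, $\rho(\A,t)\ge\mu(\A^H)\ge1$ if $t_H\ne1$.
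\end{lemma}

\begin{proof}
Let $\mathsf m$ be the M\"obius function of the lattice of flats. For $Z\ni H$, the Euler characteristic of $M(\A_Z)$ is the sum of $\mathsf m(\emptyset,Z')$ over $Z'\subset Z$ with $H\notin Z'$. Therefore
\[
\sum_{Z\ni H}\chi(M(\A_Z))\,\mathsf m(Z,\A)=\sum_{H\notin Z',\ Z'\vee H=\A}\mathsf m(\emptyset,Z')=-\mathsf m(\emptyset,\A),
\]
by Weisner's theorem. Up to a global sign, this says that $\sum_{Z\ni H}\beta(\A_Z)\mu(\A^Z)=\mu(\A)$, which is the stated equality.

Let $j:M\hookrightarrow\oM$ be the maximal wonderful model \cite{DCP}. Its normal crossing boundary has one component $\Delta_Z\cong\oM(\A_Z)\times\oM(\A^Z)$ for each nonempty proper flat, and the monodromy of $\LL_t$ around it is $t_Z$. Components meet only for comparable flats. The smaller flats cut out the boundary of the first factor, and the larger ones that of the second.

For a set $\B$ of components, let $F_\B(t)$ be obtained by restricting $Rj_*\LL_t$ to the complement of their union, and extending by zero. Let $\B'$ be the complementary set. The local product structure and Verdier duality give
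\[
H^i(F_\B(t))=H^i\big(\oM\setminus{\textstyle\bigcup}\B';\,j_!\LL_t\big)\cong H^{2q-i}(F_{\B'}(t^{-1}))^* .
\]
Take $\B=\{\Delta_Z:Z\ni H\}$. The functions $\alpha_H/\alpha_{H'}$ define a morphism $\oM\to(\PP^1)^n$. The preimage of $\C^n$ is $\oM\setminus\bigcup\B'$. The preimage of $(\C^*)^n$ is $M$, which is embedded. Thus $H^*(F_\B(t))$ is the cohomology of a constructible sheaf on $\C^n$ with $q$--dimensional support. By Artin's theorem, it vanishes above degree $q$. The inverse functions give the same conclusion for $\B'$. By duality and an Euler characteristic count,
\begin{equation}\label{eq:middle}
H^i(F_\B(t))=0\quad(i\ne q),\qquad\dim H^q(F_\B(t))=\beta(\A).
\end{equation}

List the members of $\B$ by increasing rank. Let $F_k$ correspond to the first $k$ of them, and let $\Delta_Z$ be the $k$-th. There is a triangle $F_k\to F_{k-1}\to F_{k-1}|_{\Delta_Z}$. If $t_Z\ne1$, its third term is zero. If $t_Z=1$, then $\LL_t$ extends across $\Delta_Z$, with restriction $\LL_{t'}\boxtimes\LL_{t''}$. The Gysin triangle then exhibits the third term as an extension of $G[-1]$ by $G$, where
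\[
G=F_{\B_Z}(t')\boxtimes Rj_*\LL_{t''}
\]
and $\B_Z$ is the analog of $\B$ for $\A_Z$. By \eqref{eq:middle} for $\A_Z$, we have $H^q(G)=0$ and $\dim H^{q-1}(G)\le\beta(\A_Z)\mu(\A^Z)$. Summing over $k$,
\[
\dim H^q(M;\LL_t)\le\beta(\A)+\sum_{Z\ni H,\ Z\ne\A,\ t_Z=1}\beta(\A_Z)\mu(\A^Z).
\]
This is the lower bound for $\rho$. For general $t$, all third terms vanish, so $\rho=\gamma$. Semicontinuity gives the upper bound.
\end{proof}

\subsection{Translated subtori}

A {\em coset} is a translate $S$ of a connected subtorus of $T(\K)$. Let $\rho(\A,S)$ be the value of $\rho$ at a general point of $S$; it is the maximum on $S$. The support of $S$ is that of a general point.

Over $\C$, the next lemma is a case of the theorem of Budur--Wang \cite{BW}. In characteristic $p$, we combine a standard Galois argument (compare \cite{EK}) with a degree count as in Hindry \cite{Hin}.

\begin{lemma}\label{lem:coset}
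Let $\K=\C$ or $\overline{\bF}_p$. Each irreducible component $S$ of a set $V=\{t:\rho(\A,t)\le c\}$ is a coset.
\end{lemma}

\begin{proof}
Let $\K=\overline{\bF}_p$. The arrangement is defined over a finitely generated field $k\subset\C$. The image of the cyclotomic character of $\operatorname{Aut}(\C/k)$ contains all units $\equiv1\bmod m_0$, for some $m_0$. Let $t$ have order $m$, necessarily prime to $p$. Then $H^q(M;\LL_t)$ is an eigenspace in the \'etale cohomology of the cover obtained by adjoining $m$-th roots of all $\alpha_H/\alpha_{H_0}$. The group $\operatorname{Aut}(\C/k)$ acts on this cover, and conjugates its deck group through the cyclotomic character. Hence $\rho(\A,t^\ell)=\rho(\A,t)$, whenever $\ell\equiv1\bmod m_0$ is prime to $m$.

Let all components of $V$ be defined over $\bF_Q$. Choose a prime $\ell>Q$ with $\ell\equiv1\bmod m_0$. For $j\equiv1\bmod(\ell-1)$, the number $Q^j-1$ is prime to $\ell$. So the power map $[\ell]$ permutes $V(\bF_{Q^j})$. The union of these sets is dense in $V$, by the Lang--Weil estimate. Thus $[\ell]V=V$, and $[e]S=S$ for arbitrarily large powers $e$ of $\ell$.

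The map $[e]$ extends to $\PP^n$ and pulls $\mathcal O(1)$ back to $\mathcal O(e)$. So it has degree $e^{\dim S}$ on $S$. It is unramified, and its general fiber on $S$ is an orbit of the $e$--torsion of the stabilizer of $S$. That stabilizer therefore has dimension $\dim S$.
\end{proof}

\begin{lemma}\label{lem:codim}
If $\A$ is connected and $S\subset T(\C)$ is a coset of codimension one, then $\rho(\A,S)=\gamma(\A)$.
\end{lemma}

\begin{proof}
Embed $M$ in $(\C^*)^n$, and fix $t\in S$. The local systems in $S$ are $\LL_t\otimes f^*\LL$, where $f:M\to(\C^*)^{n-1}$ is induced by the quotient by a one-parameter subgroup. Since $\chi(M)\ne0$, this subgroup does not preserve $M$. So the one-dimensional fibers of $f$ lie over a set of dimension at most $q-2$. Thus $f$ is affine and semismall, and $Rf_*\LL_t[q]$ is perverse. A general rank one twist of a perverse sheaf on a torus has cohomology only in degree zero \cite{GL,LMW1}. Hence $\dim H^q=\beta(\A)$ at a general point of $S$.
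\end{proof}

Call a coset {\em local} if it lies in some $T_L$.

\begin{theorem}\label{thm:rank}
Let $\A$ be connected, of rank $r\ge3$. Let $S\subset T(\K)$ be a non-local coset of dimension $s$. Then $\rho(\A,S)\ge2$, and
\[
\rho(\A,S)\ge\min\{s+1,\ N-2\}.
\]
\end{theorem}

\begin{proof}
Write $\rho=\rho(\A,S)$. Let $Y$ be the support of $S$; it lies in no line. Take distinct $H,H'\in Y$. If $\mu(\A^H)=1$, then $\A^H$ consists of coloops, and all lines through $H$ have at least three points. One of them misses $H'$, so $\mu(\A^{H'})\ge2$. In any case, Lemma \ref{lem:flats} gives $\rho\ge2$.

Now take a counterexample with $N$ minimal. Thus $2\le\rho\le s$ and $\rho<N-2$.

{\em Step 1: $\A\setminus H$ is connected for all $H\in Y$.} Suppose $\A\setminus H=\A_1\oplus\A_2$. Then $\A^H$ is connected, and $\alpha_H=v_1+v_2$, with $v_i\ne0$ in the span of $\A_i$. The only possible line through $H$ with more than two points is $L=\{\alpha_H,v_1,v_2\}$. If it does not occur, then $\A^H$ has $N-1$ points, and $\rho\ge\mu(\A^H)\ge N-2$.

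If $L$ does occur, then $\A^H$ has $N-2$ points. The two projections and the function $v_1/v_2$ give
\[
M\cong M(\A_1)\times M(\A_2)\times C\cong M(\A^H)\times C,\qquad C=\PP^1\setminus\{0,-1,\infty\}.
\]
A general $t\in S$ is nontrivial on $C$, since $t_H\ne1$. Its restriction $t'$ to $M(\A^H)$ is nontrivial, since $t\notin T_L$. By the K\"unneth formula, $\rho=\mu(\A^H)+\rho(\A^H,t')\ge N-2$. Both cases are contradictions.

Applying this to a point $H\in Y\setminus L$, we see that $N-|L|\ge3$ for every line $L$.

{\em Step 2: specialization.} Let $E\subset Y$ be the set of points $e$ such that $t_e$ is nonconstant on $S$. For $e\in E$, choose a component $S_e$ of $S\cap\{t_e=1\}$. It is a coset of dimension $s-1\ge1$. If $S_e$ is non-local and restricts nontrivially to $\A^e$, then Lemma \ref{lem:easy}(1) and minimality give $\rho\ge\min\{s,N-3\}+1$. So this cannot happen.

Suppose some $S_e$ lies in $T_L$. Then $s\ge\rho\ge N-|L|\ge3$, by Lemma \ref{lem:easy}(2). The subtorus $G\subset T_L$ parallel to $S_e$ has at least $s$ nonconstant coordinates. Pick $H\in Y\setminus L$. At most $s-1$ other points lie off $L$, so there is a two-point line $\{H,e'\}$ with $t_{e'}$ nonconstant on $G$. Since $S=G\cdot S_{e'}$, the support of $S_{e'}$ contains $H$. Hence $S_{e'}$ restricts nontrivially to $\A^{e'}$. It is also stable under a subtorus of $G$ of dimension $s-2\ge1$. Its support therefore contains two points of $L$ as well, and $S_{e'}$ is non-local. This was just excluded. We conclude that
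\begin{equation}\label{eq:triv}
t_L=1\ \text{ on } S_e,\qquad\text{for all $e\in E$ and all lines $L\ni e$.}
\end{equation}

{\em Step 3: mixed lines.} Let $W\subset\mathbb R^N$ be spanned by the cocharacters of the subtorus parallel to $S$. View the coordinates $w_H$ as linear forms on $W$. They sum to zero, and $w_H\ne0$ exactly for $H\in E$. Divide $E$ into {\em classes} of proportional forms. There are at least two classes. Call a line {\em mixed} if it meets two of them. By \eqref{eq:triv}, the form $w_L=\sum_{H\in L}w_H$ is a multiple of $w_e$, for each $e\in L\cap E$. So $w_L=0$ for mixed $L$.

We claim that a mixed line meets every class. The argument is that of Libgober--Yuzvinsky \cite{LY}. On $\mathbb R^E$, consider the quadratic form
\[
\Phi(x)=\sum_{L\text{ mixed}}x_L^2-\Big(\sum_{e\in E}x_e\Big)^2 .
\]
Its off-diagonal entries are $0$ or $-1$, and they vanish between different classes. Its radical contains $W$. Given a class $K$, take $w\in W$ which is nonzero on $K$. Let $x^K$ equal $|w|$ on $K$ and $0$ elsewhere, rescaled to have sum $1$. The restriction of $w$ to $K$ is isotropic, so $\Phi(x^K)\le0$. For distinct classes,
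\[
\sum_{L\text{ mixed}}(x^K_L-x^{K'}_L)^2=\Phi(x^K-x^{K'})=\Phi(x^K)+\Phi(x^{K'})\le0 .
\]
This proves the claim.

The forms along a mixed line $L$ thus span $W^*$ and sum to zero, so $|L\cap E|\ge s+1$. For $H\in Y\setminus L$, we get
\[
s\ge\rho\ge\mu(\A^H)\ge|L|-1\ge s .
\]
Equality holds throughout. By (M1) and Lemma \ref{lem:flats}, this has three consequences, for all such $L$ and $H$.
\begin{enumerate}
\item[(i)] $L\subset E$ and $|L|=s+1$. The only relation among its forms is their sum. So there are $s+1$ classes, and $L$ has one point in each.
\item[(ii)] Every line through $H$ which misses $L$ is a coloop of $\A^H$.
\item[(iii)] $t_Z=1$ on $S$, for every line $Z\ni H$ with $|Z|\ge3$.
\end{enumerate}

{\em Step 4: the equality case.} Fix a mixed line $L$. Then $E\ne L$. Otherwise, join $H\in Y\setminus L$ to $e\in L$ by a line $Z$. As $t_H$ is a constant different from $1$, \eqref{eq:triv} forces $|Z|\ge3$. But $t_Z$ is nonconstant on $S$, contrary to (iii).

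Take $H\in E\setminus L$. It is joined to $L$ by $s$ mixed lines. In particular, every point of $E$ lies off some mixed line. Let $H'\notin L$ be another point on one of these $s$ lines. Suppose a point $a$ lies outside the plane spanned by $L$ and $H$. By (ii) and (M2), the line through $H$ and $a$ has at least three points. Then the image of $a$ is not a coloop of $\A^{H'}$, contrary to (ii). Hence $r=3$.

Now (ii) shows that each $H\in E$ lies on exactly $s+1$ lines. Of these, $s$ are mixed. The last one consists of the class of $H$ together with $\A\setminus E$. So each class is collinear and has $s$ points, and $|E|=s(s+1)$. Hirzebruch's inequality \cite{Hir} says that a complex arrangement of $k$ projective lines, no $k-1$ of them concurrent, has at least $k$ double or triple points. If $s\ge3$, the arrangement $E$ has at most $s+1$ of them. Hence $s=2$, and $E$ is the rank three braid arrangement. A point of $\A\setminus E$ would complete it to the Fano matroid, so $\A=E$.

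Thus $M=\mathcal M_{0,5}$. In $\overline{\mathcal M}_{0,5}$, the boundary curves $\Delta_{ij}$ with $i,j\le4$ correspond to the hyperplanes, and the curves $\Delta_{i5}$ to the four mixed lines. By (iii), the characters in $S$ have trivial monodromy around all $\Delta_{i5}$. The automorphism of $M$ given by the transposition $(45)$ moves $S$ to a coset supported on $\{\Delta_{12},\Delta_{13},\Delta_{23}\}$, which is a line. Lemma \ref{lem:easy}(2) gives $\rho\ge3>s$, the final contradiction.
\end{proof}

\section{Rigidity of the top boundary map}\label{sec:end}

We now prove Theorem \ref{thm:rigid}, by checking the hypotheses of Theorem \ref{thm:crit}. Set $D=\coker d$.

\begin{lemma}
The ideal $\mathfrak a$ generated by the entries of $d$ equals $I$.
\end{lemma}

\begin{proof}
Minimality gives $\mathfrak a\subset I$, and Lemma \ref{lem:flats} gives $V(\mathfrak a)=V(I)$. By Nakayama's lemma, it suffices to show that $\mathfrak a+I^2=I$. If this fails, then $\mathfrak a$ is killed by a nonzero class $\omega\in\operatorname{Hom}(I/I^2,\bF_p)=H^1(M;\bF_p)$, for some prime $p$. The linearization of the cochain complex of a minimal structure is given by cup products \cite[Theorem E]{PS}. So $\omega\cup H^{q-1}(M;\bF_p)=0$.

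Write $\omega=\sum_{i\ge1}c_ia_i$ in the standard generators, with $c_1\ne0$, say. Let $\eta$ be a polynomial of degree $q-1$ in $a_2,\dots,a_n$. The residue of $\omega\cup\eta$ along $H_1$ is $\pm c_1$ times the restriction of $\eta$. These restrictions span $H^{q-1}(M(\A^{H_1});\bF_p)$, which is nonzero. This is a contradiction.
\end{proof}

\subsection{Arrangements with coordinate rank loci}\label{subsec:coord}

Let $\A$ be connected. In the cases below, $\rho$ is constant on coordinate strata for a suitable basis of $H_1M$. Theorem \ref{thm:crit} then applies, with $T_0=T$. We use the following consequence of Lemma \ref{lem:flats}: if $t_H\ne1$, and the only connected flats containing $H$ are $\{H\}$ and $\A$, then $\rho(\A,t)=\gamma(\A)$.

(a) {\em Rank two, or $N=r+1$.} Here $\rho=\gamma$ at all $t\ne1$.

(b) {\em $M$ is the product of two complements from} (a). Use the K\"unneth formula and a basis adapted to the product. This covers the union of two lines with a common point: send the common hyperplane to infinity.

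(c) {\em $(r,N)=(4,6)$, and some line $L$ has more than two points.} Since $\A$ has no coloops, its proper flats have nullity at most one. So the proper connected flats of rank $\ge2$ are circuits with three or four points, and $|L|=3$. If there is a second such flat $Z$, then $L\cup Z$ has nullity two, so $L\cup Z=\A$. Connectedness forces $|Z|=4$ and $|L\cap Z|=1$. Then $M=M(\A_L)\times M(\A_Z)$, as in (b). Otherwise $\rho=\gamma$ outside $T_L$, while $\rho$ is constant on $T_L\setminus\{1\}$. Take $H_0\in L$ and the coordinates $t_{H_1},\dots,t_{H_n}$.

\subsection{The other connected arrangements}

Let $\A$ be connected and not listed in \S\ref{subsec:coord}. Choose a line $L$ of maximal size. Take $T_0=T_L$, which is a coordinate subtorus if $H_0\in L$. As (b) is excluded, $N\ge|L|+|L'|$ for all other lines $L'$.

If $r=3$, let $B$ be the kernel of the map $D\to I$ induced by the first boundary map. Then $D/B=I$ has fiber dimension one outside $V(I)$. It follows that
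\begin{equation}\label{eq:three}
\rank d(\p)\le N-3\qquad\text{for }\p\in\Supp B\setminus T_0 .
\end{equation}
If $r\ge4$, take $B=D$. In this case
\begin{equation}\label{eq:gamma}
\gamma(\A)\ge N .
\end{equation}
This follows from (M3), unless $(r,N)=(4,6)$. In that case all lines have two points, and $\gamma=1-b_1(M)+b_2(M)=1-5+10=6$.

Conditions (1) and (2) of Theorem \ref{thm:crit} hold, the first by Lemma \ref{lem:easy}(2). To check (3), let $\p\in\Supp B\setminus T_0$. Take $\K=\C$ or $\overline{\bF}_p$, according to the characteristic of $R/\p$. By Lemma \ref{lem:coset}, a component of the zero set of $\p$ lies in a coset $S\not\subset T_L$ with $\rho(\A,S)\le\rank d(\p)$. Put $s=\dim S$. Then $\dim R/\p\le s+1$, and even $\dim R/\p\le s$ in positive characteristic.

If $S\subset T_{L'}$, then
\[
\rho(\A,S)\ge N-|L'|\ge|L|\ge|L'|\ge\max\{2,s+1\}.
\]
If $S$ is non-local, Theorem \ref{thm:rank} gives $\rho(\A,S)\ge\max\{2,s+1\}$, unless $s\ge N-2$. In the latter case it gives $\rho(\A,S)\ge N-2$, so $r\ge4$ by \eqref{eq:three}. This bound is enough when $s=N-2$ and the characteristic is positive. Otherwise $S$ is the whole torus, or has codimension one over $\C$. Then $\rho(\A,S)=\gamma(\A)\ge N\ge s+1$, by Lemmas \ref{lem:flats} and \ref{lem:codim} and by \eqref{eq:gamma}. Thus \eqref{eq:range} always holds, and $D$ is rigid.

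\subsection{Disconnected arrangements}

If $\A=\A_1\oplus\dots\oplus\A_k$ with connected summands, then $M\cong\prod_iM(\A_i)\times(\C^*)^{k-1}$. The product $\prod_iM(\A_i)$ is the complement of an essential arrangement $\A_0$, which is connected because its Euler characteristic is nonzero. Put $R_0=\Z[H_1M(\A_0)]$.

The module $\coker d^*$ is $H^q(M;R)$. By the K\"unneth formula, it equals the top cohomology of $M(\A_0)$ with coefficients in $R_0$, viewed over $R$ through the split surjection $R\to R_0$. This module is rigid over $R_0$, by the connected case and Lemma \ref{lem:dual}. (If $M(\A_0)$ is a point, it is just $R_0=\Z$.) Since $GL_b(R)\to GL_b(R_0)$ is onto, it is also rigid over $R$. One more application of Lemma \ref{lem:dual} shows that $\coker d$ is rigid. This completes the proofs of Theorems \ref{thm:rigid} and \ref{thm:main}. \qed

\end{document}
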